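\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbO}{\mathbb O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pm}{\Pi_{\min}}
\newcommand{\Cc}{C_c^{\infty}}

\title{The Epsilon Dichotomy for $G_2\times\Mp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

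\begin{abstract}
We prove a Gan--Gross--Prasad branching law for the Weil representation of $G_2\times\Mp_4$ over a $p$-adic field: each tempered L-packet contains exactly one quotient, which occurs with multiplicity one and is determined by root numbers.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$ and a nontrivial additive character $\psi$ of $F$, and write $WD_F=W_F\times\SL_2(\C)$. Given a reductive subgroup $G$ of a symplectic group $\Sp(\mathbb W)$ over $F$, one would like to know the irreducible quotients of the Weil representation restricted to $G$ or its double cover. One can hope for multiplicity one when the action of $G$ on $\mathbb W$ is coisotropic, and such actions were classified by Knop \cite{Kn} and Losev \cite{Lo}. If moreover the generic stabilizer is trivial, one expects every tempered L-packet to contain a single quotient, singled out by symplectic root numbers. This is the epsilon dichotomy. It was conjectured for classical groups by Gan--Gross--Prasad \cite{GGP} and for strongly tempered spherical varieties by Wan--Zhang \cite{WZ}, and relative Langlands duality \cite{BZSV} places Weil representations on the same footing as spherical varieties.

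For the Weil representations which define Fourier--Jacobi models of classical groups, the epsilon dichotomy is a theorem of Gan--Ichino \cite{GI2} and Atobe \cite{At1}. The tables of Knop and Losev also contain an example with an exceptional factor, namely $G_2\times\Sp_4$ acting on the tensor product of the standard representations. Its dimension $28$ is the sum of the dimension and the rank of the group. This is not a dual pair, and $G_2$ has no MVW involution, on which the classical proofs of multiplicity one depend. To our knowledge, neither multiplicity one nor a branching law has appeared in print for it.

\subsection{\bf The main result}
Let $\bbO$ be the split octonion algebra over $F$, with norm $n$ and automorphism group $G_2$. Let $V\subset\bbO$ be the space of trace zero elements, with the quadratic form $x\mapsto x^2=-n(x)$. Thus $V$ is the sum of $\langle1\rangle$ and three hyperbolic planes. Let $W$ be a symplectic space of dimension $4$, with metaplectic group $\Mp_4$, and let $\omega_{V,\psi}$ be the Weil representation of $\SO(V)\times\Mp_4$. For $\pi\in\Irr(G_2)$ and an irreducible genuine representation $\sigma$ of $\Mp_4$, set
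\[ m(\pi,\sigma)=\dim\Hom_{G_2\times\Mp_4}(\omega_{V,\psi},\pi\boxtimes\sigma). \]

An L-parameter $\phi:WD_F\to G_2(\C)$ gives a $7$-dimensional orthogonal representation $M$ of $WD_F$. The members $\pi$ of its L-packet $\Pi_\phi$ are labelled by irreducible representations $\eta_\pi$ of $S_\phi=\pi_0(Z_{G_2(\C)}(\phi))$, by \cite{GS5}. An L-parameter of $\Mp_4$ is a $4$-dimensional symplectic representation $N$ of $WD_F$. The members $\sigma$ of its L-packet $\Pi_N$, taken relative to $\psi$, are labelled by characters $\eta_\sigma$ of its component group $S_N$, by \cite{GS3}. For semisimple elements $s$ and $b$ of the two centralizers, $M^s$ and $N^b$ denote the $(-1)$-eigenspaces. For a symplectic representation $X$, we write $\epsilon(X)=\epsilon(1/2,X,\psi)=\pm1$.

\vskip 10pt
\noindent{\bf\underline{Main Theorem}}
\vskip 5pt

Let $\phi$ and $N$ be tempered L-parameters of $G_2$ and $\Mp_4$.
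\begin{itemize}
\item[(i)] One has $m(\pi,\sigma)\le1$ for all $(\pi,\sigma)\in\Pi_\phi\times\Pi_N$.
\vskip 3pt
\item[(ii)] There is exactly one pair $(\pi,\sigma)\in\Pi_\phi\times\Pi_N$ with $m(\pi,\sigma)=1$.
\vskip 3pt
\item[(iii)] For this pair, $\eta_\pi$ is one-dimensional, and
\begin{equation}\label{E:recipe}
\eta_\pi(s)=\epsilon(M^s\otimes N),\qquad \eta_\sigma(b)=\epsilon(M\otimes N^b)\cdot\epsilon(N^b).
\end{equation}
\end{itemize}
\vskip 5pt

There is no restriction on $p$. As an application, we obtain in \S\ref{S:app} a branching law from $\SO_7$ to $G_2$ for theta lifts from $\Mp_4$.

\subsection{\bf Passage to $\Sp_6$}
The proof uses the dual pair $G_2\times\PGSp_6$ in the split adjoint group of type $E_7$. Let $\Pm$ be the minimal representation of $E_7$, and let
\[ \Theta(\pi)=(\Pm\otimes\pi^\vee)_{G_2} \]
be the big theta lift of $\pi$. The $32$-dimensional symplectic space attached to the Heisenberg parabolic subgroup of $E_7$ is
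\[ \bbO\otimes W=W\oplus(V\otimes W), \]
and the first summand lies in $\Sp_6$. It follows that $m(\pi,\sigma)$ is the Fourier--Jacobi multiplicity of the pair $(\Theta(\pi),\sigma)$ for $\Sp_6\times\Mp_4$.

\subsection{\bf Irreducibility of $\Theta(\pi)$}
Atobe's theorem concerns irreducible representations, whereas Howe duality only describes the cosocle of $\Theta(\pi)$. Any further constituent could raise the multiplicity, or produce a second distinguished pair. Most of our work goes into excluding this.

\begin{thm}\label{T:irred}
If $\pi\in\Irr(G_2)$ is tempered, then $\Theta(\pi)$ is irreducible or zero.
\end{thm}

With this in hand, we check that the restrictions to $\Sp_6$ of the $\Theta(\pi)$, for $\pi\in\Pi_\phi$, exhaust one L-packet without repetition and compatibly with the labels. The Main Theorem follows.

\subsection{\bf Earlier work and further remarks}
\begin{itemize}
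\item The restriction of the Weil representation to $G_2\times\Mp_2$ was introduced by Rallis--Schiffmann \cite{RS} and determined by Gan--Gurevich \cite{GG}. It behaves like a dual pair correspondence and reaches only a thin family of representations of $G_2$.
\vskip 3pt
\item Mao--Wan--Zhang \cite{MWZ} work out the relative Langlands duals of the anomaly-free entries of Knop's tables. Our example is not among these, since the metaplectic cover does not split over $\Sp_4$.
\vskip 3pt
\item That twisted coinvariants of a minimal representation give a Weil representation is well known; see \cite{GS2}. The work closest to ours in method is that of Hanzer--Savin \cite{HS}, who use exceptional theta correspondences to show that some other restricted Weil representations are multiplicity free.
\vskip 3pt
\item From Gan--Savin we take Howe duality for $G_2\times\PGSp_6$ \cite{GS4} and the parametrization of $\Irr(G_2)$ \cite{GS5}. For supercuspidal $\pi$, Theorem \ref{T:irred} follows at once from \cite{GS4}. Our proof in general is modelled on the use of exponents for classical dual pairs in \cite[Appendix C]{GI1}. The filtrations involved go back to Magaard--Savin \cite{MS} and \cite{GS4}.
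\vskip 3pt
\item Like \cite{At1} and \cite{GS5}, this paper relies on Arthur's classification \cite{Ar} and its extension to pure inner forms, and hence on the stabilization of the twisted trace formula.
\vskip 3pt
\item We do not treat nontempered parameters, archimedean fields or global periods.
\end{itemize}

\section{\bf Results of Gan--Savin}

We identify groups over $F$ with their groups of rational points, and all representations are smooth. Set $H=\PGSp_6$.

\subsection{\bf Theta correspondence}
Parts (i) and (ii) below are among the main results of \cite{GS4}. For (iii), see \cite{GS1} and \cite[\S11]{GS4}.

\begin{thm}\label{T:theta}
Let $\pi\in\Irr(G_2)$.
\begin{itemize}
\item[(i)] $\Theta(\pi)$ has finite length. If it is nonzero, it has a unique irreducible quotient $\theta(\pi)$, that is, its cosocle is irreducible.
\item[(ii)] $\Theta(\pi)=0$ if and only if $\pi$ is a theta lift from $PD^\times$, with $D$ a cubic division algebra. Such a $\pi$ is a discrete series representation.
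\item[(iii)] The space of Whittaker functionals on $\Theta(\pi)$ has dimension $1$ if $\pi$ is generic, and is zero otherwise.
\end{itemize}
\end{thm}

If $\Theta(\pi)\ne0$, let $O(\pi)$ be the set of constituents of $\theta(\pi)|_{\Sp_6}$. It is a single orbit under conjugation by $H$. By \cite{AP}, the restriction is multiplicity free:
\begin{equation}\label{E:rest}
\theta(\pi)|_{\Sp_6}=\bigoplus_{\tau\in O(\pi)}\tau.
\end{equation}

\subsection{\bf L-packets}
Fix a Whittaker datum of $\Sp_6$. By \cite{Ar}, a tempered parameter $M:WD_F\to\SO_7(\C)$ has an L-packet $\Pi_M\subset\Irr(\Sp_6)$, with a bijection $\tau\mapsto\eta_\tau$ onto the characters of the elementary abelian $2$-group $S_M=\pi_0(Z_{\SO_7(\C)}(M))$. When $M$ comes from $\phi$, there is a natural map
\[ j:S_\phi\longrightarrow S_M. \]
Set $\Pi_\phi^\heartsuit=\{\pi\in\Pi_\phi:\Theta(\pi)\neq0\}$. We need the following properties of the parametrization; see \cite[Main Theorem, \S3 and \S8]{GS5} and \cite[\S1 and \S3.5]{GS4}.

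\begin{thm}\label{T:LLC}
Let $\phi$ be tempered. Then $O(\pi)\subset\Pi_M$ for all $\pi\in\Pi_\phi^\heartsuit$, and one of the following holds.
\begin{itemize}
\item[(a)] $\phi$ is not discrete. Then $\Pi_\phi=\Pi_\phi^\heartsuit$ is the set of summands of a representation induced from a unitary discrete series of a proper Levi subgroup, and $|\Pi_\phi|=|S_\phi|\le2$. Exactly one member is generic, and its label is trivial.
\item[(b)] $\phi$ is discrete and $M=1\oplus\rho\oplus\rho^\vee$, with $\rho:WD_F\to\SL_3(\C)$ irreducible. Then $S_\phi$ is $\mu_3$ or the symmetric group $\mathfrak S_3$. The set $\Pi_\phi^\heartsuit$ consists of a generic representation with trivial label and, if $S_\phi=\mathfrak S_3$, a nongeneric one labelled by the sign character.
\item[(c)] $\phi$ is discrete and $M$ has no trivial summand. Then $\Pi_\phi=\Pi_\phi^\heartsuit$, the map $j$ is injective, $\pi\mapsto\eta_\pi$ is a bijection onto $\Irr(S_\phi)$, and $\eta_\pi=\eta_\tau\circ j$ for $\tau\in O(\pi)$.
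\end{itemize}
\end{thm}

The last identity in (c) is how the labels are defined in \cite[\S8]{GS5}, through the parametrization of Xu \cite{Xu}. For $p=3$, \cite{GS5} leaves open whether all labels in (b) which are nontrivial on $\mu_3$ occur. These belong to lifts from $PD^\times$, and play no role here.

\section{\bf Results for $\Sp_6$}

\subsection{\bf Fourier--Jacobi models}
The stabilizer of a line in $\Sp_6$ has as unipotent radical the Heisenberg group $U_1$ of $W$, with center $Z\cong F$. Let $\nu_\psi$ be the Weil representation of $\Mp_4\ltimes U_1$ attached to $\psi$ and the quadratic space $\langle1\rangle$. For a representation $\tau$ of $\Sp_6$ and a genuine representation $\sigma$ of $\Mp_4$, set
\[ d(\tau,\sigma)=\dim\Hom_{\Sp_4\ltimes U_1}(\tau\otimes\sigma\otimes\nu_\psi^\vee,\C). \]
We take the Whittaker datum of $\Sp_6$ attached to $\psi$ in \cite[\S17]{GGP}. The following case of \cite[Conj. 17.1 and 17.3]{GGP} is \cite[Thm. 1.3 and Cor. 1.4]{At1}, together with the multiplicity one theorem of \cite{Su2} and \cite[\S16]{GGP}.

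\begin{thm}\label{T:Atobe}
Let $M$ and $N$ be tempered L-parameters of $\Sp_6$ and $\Mp_4$, and let $(\tau,\sigma)\in\Pi_M\times\Pi_N$. Then $d(\tau,\sigma)=1$ if
\[ \eta_\tau(a)=\epsilon(M^a\otimes N)\quad\text{and}\quad\eta_\sigma(b)=\epsilon((M\oplus1)\otimes N^b) \]
for all $a\in S_M$ and $b\in S_N$, and $d(\tau,\sigma)=0$ otherwise. The right hand sides are characters of $S_M$ and $S_N$.
\end{thm}

The determinant factors in the general recipe of \cite[\S6]{GGP} are trivial here, since $\dim N=4$ and $M$, $N$, $N^b$ all have trivial determinant.

\subsection{\bf Orbits on an L-packet}
We shall use three standard facts about tempered representations of $\Sp_6$.
\begin{itemize}
\item Conjugation by an element of $H$ of similitude $c$ preserves $\Pi_M$, and multiplies $\eta_\tau$ by the character $\eta_c(a)=\det(M^a)(c)$; see \cite{Ka} and \cite{GGP}.
\item The generic members of $\Pi_M$ are those whose label is some $\eta_c$; see \cite{Ar} and \cite{At2}.
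\item Two tempered representations with the same cuspidal support have the same L-parameter; see \cite{Mo}.
\end{itemize}

\begin{lemma}\label{L:orbits}
Suppose that $M$ comes from a tempered parameter $\phi$ of $G_2$. Then the $H$-orbits on $\Pi_M$ are the fibers of $\tau\mapsto\eta_\tau\circ j$. Moreover, $\tau$ is generic if and only if $\eta_\tau\circ j=1$.
\end{lemma}

\begin{proof}
We must show that the common kernel of the $\eta_c$ is $j(S_\phi)$. Represent $a\in S_M$ by an involution. A lift of $a$ to $\Spin_7(\C)$ is the Clifford product of an orthonormal basis of $M^a$, so its commutator with $\phi(w)\in G_2(\C)\subset\Spin_7(\C)$ is $\det(M^a)(w)$. Hence the common kernel is the image of $C=Z_{\Spin_7(\C)}(\phi)$.

The spin representation restricts to $G_2(\C)$ as $\C e\oplus M$, and its unit sphere is $\Spin_7(\C)/G_2(\C)$. The fixed locus $\Sigma$ of $\phi$ on this sphere is the unit sphere of the nondegenerate space $\C e\oplus M^{WD_F}$. If $M^{WD_F}=0$, then $\Sigma=\{\pm e\}$, and so $C=\{\pm1\}\times Z_{G_2(\C)}(\phi)$.

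Otherwise $\Sigma$ is smooth and connected. Since the image of $\phi$ has reductive Zariski closure, taking $\phi$-invariants is exact, so $\mathrm{Lie}(C)$ surjects onto every tangent space of $\Sigma$. Thus $C^0$ is transitive on $\Sigma$, and $C=C^0\cdot Z_{G_2(\C)}(\phi)$. In both cases the image of $C$ in $S_M$ is $j(S_\phi)$.
\end{proof}

\section{\bf Proof of the Main Theorem}

In this section we assume Theorem \ref{T:irred}, which is proved in \S\ref{S:irred}.

\subsection{\bf Transfer of multiplicities}

\begin{prop}\label{P:transfer}
For all irreducible $\pi$ and $\sigma$, one has $m(\pi,\sigma)=d(\Theta(\pi),\sigma)$.
\end{prop}

\begin{proof}
The long root subgroup $Z$ of $\Sp_6$ is a root subgroup of $E_7$. Its normalizer in $E_7$ is a Heisenberg parabolic subgroup, whose unipotent radical we call $\mathcal U$. As a $G_2\times\Sp_4$-module,
\[ \mathcal U/Z\cong\bbO\otimes W,\qquad\text{with}\quad U_1/Z=1\otimes W, \]
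and the commutator is the tensor product of the norm form of $\bbO$ with the form of $W$.

By minimality, the twisted coinvariant space $(\Pm)_{Z,\psi}$ is an irreducible representation of $\mathcal U$; see \cite{GS2}. As $G_2\times\Sp_4$ is perfect, its action on this space is determined by its action on $\mathcal U$. So $(\Pm)_{Z,\psi}$ is the Weil representation attached to the quadratic space $(\bbO,n)$. Since $(\bbO,n)=\langle1\rangle\oplus(-V)$, we get
\[ (\Pm)_{Z,\psi}\cong\nu_\psi\otimes\omega_{V,\psi^{-1}}, \]
where $U_1$ acts on the first factor only and $G_2$ on the second only. Therefore $(\Pm\otimes\nu_\psi^\vee)_{U_1}\cong\omega_{V,\psi^{-1}}$, and
\[ d(\Theta(\pi),\sigma)=\dim\Hom_{G_2\times\Mp_4}(\omega_{V,\psi^{-1}}\otimes\pi^\vee\otimes\sigma,\C). \]

Conjugation by a similitude of $W$ with factor $-1$ lifts to an automorphism of $\Mp_4$. It carries $\omega_{V,\psi^{-1}}$ to $\omega_{V,\psi}$, compatibly with $\SO(V)$, and it carries $\sigma$ to $\sigma^\vee$; see \cite[Ch. 4]{MVW} and \cite{Su1}. Applying it turns the right hand side into $m(\pi,\sigma)$.
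\end{proof}

\subsection{\bf Transfer of labels}

\begin{prop}\label{P:labels}
Let $\phi$ be tempered. Then $\Pi_M$ is the disjoint union of the sets $O(\pi)$ for $\pi\in\Pi_\phi^\heartsuit$, and $\eta_\pi=\eta_\tau\circ j$ for all $\tau\in O(\pi)$.
\end{prop}

\begin{proof}
We first prove the identity of labels. In case (c) of Theorem \ref{T:LLC} it is given. In cases (a) and (b), Theorems \ref{T:irred} and \ref{T:theta}(iii) show that $\theta(\pi)$ is generic exactly when $\pi$ is. By Lemma \ref{L:orbits}, $\eta_\tau\circ j$ is therefore trivial for generic $\pi$, and of order $2$ for nongeneric $\pi$. In the latter situation $S_\phi$ is $\Z/2\Z$ or $\mathfrak S_3$, and $\eta_\pi$ is its only character of order $2$. This proves the identity.

In all three cases, every character of $S_\phi$ of order at most $2$ labels exactly one member of $\Pi_\phi^\heartsuit$. By Lemma \ref{L:orbits}, every $H$-orbit on $\Pi_M$ is then $O(\pi)$ for exactly one $\pi$.
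\end{proof}

\subsection{\bf End of the proof}
Let $(\pi,\sigma)\in\Pi_\phi\times\Pi_N$. If $\pi\notin\Pi_\phi^\heartsuit$, then $m(\pi,\sigma)=0$ by Proposition \ref{P:transfer}. Otherwise that proposition, Theorem \ref{T:irred} and (\ref{E:rest}) give
\[ m(\pi,\sigma)=\sum_{\tau\in O(\pi)}d(\tau,\sigma). \]
By Proposition \ref{P:labels} and Theorem \ref{T:Atobe},
\[ \sum_{(\pi,\sigma)\in\Pi_\phi\times\Pi_N}m(\pi,\sigma)=\sum_{(\tau,\sigma)\in\Pi_M\times\Pi_N}d(\tau,\sigma)=1. \]
This proves (i) and (ii). If $(\tau,\sigma)$ is the distinguished pair of Theorem \ref{T:Atobe}, then the distinguished $\pi$ is the one with $\tau\in O(\pi)$. Its label is $\eta_\tau\circ j$, which gives (iii). \qed

\section{\bf Irreducibility of Big Theta Lifts}\label{S:irred}

\subsection{\bf Exponents}
For $i=1,2,3$, let $P_i=L_iU_i$ be the standard maximal parabolic subgroup of $H$ which stabilizes an isotropic subspace of dimension $i$. The center of $L_i$ is the image of the fundamental coweight $\lambda_i$, where
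\[ \lambda_1=(1,0,0),\qquad\lambda_2=(1,1,0),\qquad\lambda_3=(\tfrac12,\tfrac12,\tfrac12). \]
Write $r_i$ for the normalized Jacquet functor. An \emph{exponent} of $r_i(X)$ is a real number $e$ such that $\lambda_i(t)$ acts on some nonzero subquotient by a character of absolute value $|t|^e$.

For $X$ of finite length, let $r_i^0(X)$ be the direct summand of $r_i(X)$ with exponent $0$. By Casselman's criterion, $X$ is tempered if and only if all exponents of the three $r_i(X)$ are $\ge0$. Its constituents are all discrete series if and only if these exponents are all $>0$.

Let $P$ be the Heisenberg parabolic subgroup of $G_2$ and $Q$ the other maximal parabolic subgroup. Both have Levi factor $\GL_2$, and $r_P$, $r_Q$ denote their normalized Jacquet functors. The following is proved in Appendix A.

\begin{prop}\label{P:exp}
Let $\pi\in\Irr(G_2)$ be tempered and set $X=\Theta(\pi)$.
\begin{itemize}
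\item[(i)] $X$ is tempered.
\item[(ii)] If $\pi$ is a discrete series representation, then $r_1^0(X)=r_2^0(X)=0$, and $\lambda_3(F^\times)$ acts trivially on $r_3^0(X)$.
\item[(iii)] If $r_P(\pi^\vee)$ is a direct sum of irreducible unitary representations, then $r_1^0(X)$ is semisimple.
\item[(iv)] If $r_P(\pi^\vee)=0$ and $r_Q(\pi^\vee)$ is irreducible, then $\lambda_2(F^\times)$ acts on $r_2^0(X)$ by a character.
\end{itemize}
\end{prop}

We also use two facts from \cite[III.3 and III.7]{Wa}. If $X$ is tempered, so is $r_i^0(X)$. And discrete series are projective and injective among tempered representations of finite length with a given central character.

\begin{lemma}\label{L:ss}
Let $X$ be a tempered representation of $H$ of finite length. Suppose that, for some $i$, the module $r_i^0(X)$ is semisimple, and that every constituent of $X$ killed by $r_i^0$ is a discrete series representation. Then $X$ is semisimple.
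\end{lemma}

\begin{proof}
Let $K$ be the kernel of the map $X\to\Ind_{P_i}^Hr_i^0(X)$ given by Frobenius reciprocity. The target is unitary and admissible, so $X/K$ is semisimple. The composite
\[ r_i^0(X)\longrightarrow r_i^0(\Ind_{P_i}^Hr_i^0(X))\longrightarrow r_i^0(X) \]
is the identity, so $r_i^0(K)=0$. Hence the constituents of $K$ are discrete series, and they split off from $X$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:irred}}
Let $\pi\in\Pi_\phi$ be tempered, with $X=\Theta(\pi)\ne0$. Since $X$ has irreducible cosocle, it is enough to show that $X$ is semisimple. By Proposition \ref{P:exp}(i), $X$ is tempered. It is also indecomposable, so its constituents all have the cuspidal support of $\theta(\pi)$. Consequently,
\begin{equation}\label{E:same}
\text{every constituent of $X|_{\Sp_6}$ belongs to $\Pi_M$.}
\end{equation}

By Mui\'c \cite{Mu}, as recalled in \cite[Prop. 3.1--3.3]{GS4}, a representation of $G_2$ induced from a unitary discrete series $\delta$ can only reduce in two situations. Either $\delta$ is a supercuspidal representation of $\GL_2$, or $\delta$ is a character of the torus given by three distinct nontrivial quadratic characters with product $1$. It then has two summands. So the following four cases are exhaustive.

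\vskip 5pt
\noindent(a) \emph{$\pi$ is a discrete series representation.} By Proposition \ref{P:exp}(ii), $r_3^0(X)$ is a representation of $L_3/\lambda_3(F^\times)=\PGL_3$. The exponents of $\lambda_1$ and $\lambda_2$ on its Jacquet modules are exponents of $r_1(X)$ and $r_2(X)$, so they are positive. Its constituents are therefore discrete series, and it is semisimple. A constituent of $X$ killed by $r_3^0$ has only positive exponents. Thus Lemma \ref{L:ss} applies with $i=3$.

\vskip 5pt
\noindent(b) \emph{$S_\phi$ is trivial.} By Lemma \ref{L:orbits} and (\ref{E:same}), every constituent of $X$ is generic. By Theorem \ref{T:theta}(iii), there is only one.

\vskip 5pt
\noindent(c) \emph{$\pi$ is a proper summand of $\Ind_Q^{G_2}\delta$, with $\delta$ supercuspidal.} The same is then true of $\pi^\vee$. The module $r_Q(\Ind_Q^{G_2}\delta)$ has length $2$ and each summand contributes to it. So $r_Q(\pi^\vee)$ is irreducible, while $r_P(\pi^\vee)=0$.

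Here $M=\phi_\delta\oplus\mathrm{Ad}(\phi_\delta)\oplus\phi_\delta^\vee$. Hence every member of $\Pi_M$ is a summand of a representation induced from a unitary supercuspidal representation of $\GL_2\times\SL_2$. By (\ref{E:same}), no constituent of $X$ is killed by $r_2^0$, and $r_2^0(X)$ is supercuspidal. It has a central character by Proposition \ref{P:exp}(iv), so it is semisimple. Thus Lemma \ref{L:ss} applies with $i=2$.

\vskip 5pt
\noindent(d) \emph{$\pi$ is a proper summand of $\Ind_P^{G_2}\delta$, with $\delta$ supercuspidal or a unitary principal series.} Again the same is true of $\pi^\vee$. If $\delta$ is supercuspidal, then $r_P(\pi^\vee)$ is irreducible and unitary, as in (c).

If $\delta$ is a principal series, the stabilizer of the inducing character in the Weyl group is $\{\pm1\}$. Then $r_P(\Ind_P^{G_2}\delta)$ has as constituents three irreducible unitary principal series with distinct cuspidal supports, each occurring twice. All three induce to the same representation of $G_2$, so each occurs in the Jacquet module of both summands. Hence $r_P(\pi^\vee)$ is their direct sum.

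In either case, $r_1^0(X)$ is semisimple by Proposition \ref{P:exp}(iii). Here
\[ M=\det\phi_\delta\oplus\phi_\delta\oplus1\oplus\phi_\delta^\vee\oplus\det\phi_\delta^\vee, \]
so every member of $\Pi_M$ is a summand of a representation unitarily induced from $\GL_1\times\Sp_4$. By (\ref{E:same}), no constituent of $X$ is killed by $r_1^0$. Thus Lemma \ref{L:ss} applies with $i=1$. \qed

\section{\bf Applications}\label{S:app}

\subsection{\bf Branching from $\SO_7$ to $G_2$}
Let $\Theta_V(\sigma)=(\omega_{V,\psi}\otimes\sigma^\vee)_{\Mp_4}$ be the classical big theta lift of $\sigma$ to $\SO(V)=\SO_7$. It has finite length, and for supercuspidal $\sigma$ it is irreducible or zero \cite[Ch. 3]{MVW}. By definition, $\dim\Hom_{G_2}(\Theta_V(\sigma),\pi)=m(\pi,\sigma)$. Hence:

\begin{cor}
Let $\sigma\in\Pi_N$ and $\pi\in\Pi_\phi$ be tempered. Then $\Hom_{G_2}(\Theta_V(\sigma),\pi)$ has dimension $1$ if (\ref{E:recipe}) holds, and is zero otherwise. In particular, at most one member of each tempered L-packet of $G_2$ is a quotient of $\Theta_V(\sigma)$.
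\end{cor}

\subsection{\bf The dichotomy}
By \cite{GS3}, $\sigma$ has a nonzero $\psi$-theta lift to exactly one of the two quadratic spaces of dimension $5$ and discriminant $1$. This is the split space precisely when $\eta_\sigma(-1)=1$. Taking $b=-1$ in (\ref{E:recipe}) gives:

\begin{cor}
For the distinguished pair $(\pi,\sigma)\in\Pi_\phi\times\Pi_N$, the representation $\sigma$ comes from the split $\SO_5$ if $\epsilon(M\otimes N)=\epsilon(N)$, and from the nonsplit $\SO_5$ otherwise.
\end{cor}

\section{\bf Appendix A: Jacquet Modules of the Minimal Representation}

In this appendix we prove Proposition \ref{P:exp}. We only need to follow the action of $G_2$ and of the centers of the $L_i$, so we derive the filtrations in a coarser form than that of \cite{MS, GS4}.

\subsection{\bf Layers}
A subspace of $V$ is called \emph{null} if the octonion product vanishes identically on it. Nonzero null subspaces have dimension $1$ or $2$, and $G_2$ is transitive on those of each dimension. Fix null subspaces $V_1\subset V_2$, with stabilizers $Q$ and $P$, and set $V_3=\{v\in V:vV_1=0\}$. The Levi factors of $P$ and $Q$ are $\GL(V_2)$ and $\GL(V_3/V_1)$. The latter acts on $V_1$ by the determinant, and
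\[ \delta_P=|\det|^3,\qquad\delta_Q=|\det|^5; \]
see \cite[\S2.4]{GS4}.

Let $(R,E,k,c)$ be one of
\[ (P,\,V_2,\,1,\,3),\qquad(Q,\,V_1,\,2,\,\tfrac52),\qquad(Q,\,V_3/V_1,\,1,\,5). \]
The scalar matrix $\mu(t)$ in the Levi factor of $R$ acts on $E$ by $t^k$, and $\delta_R^{1/2}(\mu(t))=|t|^{kc}$. Let $Y_0$ be a locally closed subset of a sum of copies of $E$, stable under $R$ and under scalars, and set $Y=G_2\times_RY_0$. A \emph{layer of type $(E,d)$} is a $G_2\times F^\times$-module $\Cc(Y)$, where $t\in F^\times$ acts by $f(y)\mapsto|t|^df(ty)$.

\begin{lemma}\label{L:layer}
For a layer of type $(E,d)$, one has
\[ (\Cc(Y)\otimes\pi^\vee)_{G_2}\cong\bigl(\Cc(Y_0)\otimes\delta_R^{-1/2}r_R(\pi^\vee)\bigr)_{\GL_2}. \]
On this space, $t^k$ acts as $|t|^{k(d-c)}$ times the action of $\mu(t)$ on $r_R(\pi^\vee)$. In particular, its exponents are $\ge d-c$ if $\pi$ is tempered, and $>d-c$ if $\pi$ is a discrete series representation.
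\end{lemma}

\begin{proof}
The module $\Cc(Y)$ is the unnormalized induction of $\Cc(Y_0)$ from $R$. So the left hand side is $(\Cc(Y_0)\otimes\pi^\vee\otimes\delta_R^{-1})_R$. The unipotent radical of $R$ acts trivially on $E$, which gives the isomorphism.

On the coinvariants, $t^k$ acts in the same way as the pair $(\mu(t),t^k)$. This pair acts on $\Cc(Y_0)$ by the scalar $|t|^{kd}$, which gives the second claim. The last claim is Casselman's criterion for $\pi^\vee$.
\end{proof}

\subsection{\bf Two models}
We recall \cite[Thm. 1.1 and Thm. 6.1]{MS} for $E_7$; see also \cite{GS2, GS4}.

\vskip 5pt
\noindent(I) The coweight $\lambda_3$ defines a parabolic subgroup of $E_7$ whose unipotent radical is the space $J$ of $3\times3$ Hermitian matrices over $\bbO$. Here $U_3\subset J$ is the space of symmetric matrices over $F$. With $\Omega\subset J$ the set of rank one elements, there is an exact sequence
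\[ 0\longrightarrow\Cc(\Omega)\longrightarrow\Pm\longrightarrow(\Pm)_J\longrightarrow0. \]
The group $G_2$ acts geometrically on $\Cc(\Omega)$. An element $B\in J$, an element $g$ of the Levi subgroup $\GL_3\subset\Sp_6$, and $\lambda_3(t)$ send $f(A)$ to
\[ \psi(\mathrm{tr}(B\circ A))f(A),\qquad|\det g|^4f({}^tgAg),\qquad|t|^6f(tA) \]
respectively. The module $(\Pm)_J$ is a direct sum of two pieces, on which $\lambda_3(t)$ acts by $|t|^3$ and $|t|^6$.

\vskip 5pt
\noindent(II) The coweight $\lambda_1$ defines the Heisenberg parabolic subgroup, with unipotent radical $\mathcal U$. Identify $\mathcal U/Z=\bbO\otimes W$ with its dual. It is a half-spin representation of the derived group $\Spin_{12}$ of the Levi factor. With $\Omega'$ the orbit of highest weight vectors, there is an exact sequence
\[ 0\longrightarrow\Cc(\Omega')\longrightarrow(\Pm)_Z\longrightarrow(\Pm)_{\mathcal U}\longrightarrow0. \]
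The group $G_2\times\Sp_4$ acts geometrically on $\Cc(\Omega')$. An element $u\in\mathcal U/Z$ and $\lambda_1(t)$ send $f(x)$ to $\psi(\langle u,x\rangle)f(x)$ and $|t|^6f(tx)$. The module $(\Pm)_{\mathcal U}$ is a direct sum of two pieces, on which $\lambda_1(t)$ acts by $|t|^4$ and $|t|^6$.

\subsection{\bf The filtrations}
Let $Z'\subset U_3$ be the root subgroup given by the $(3,3)$ entry. It is the upper unipotent subgroup of the long root $\SL_2$ in $L_2$.

\begin{lemma}\label{L:filt}
With $F^\times$ acting through $\lambda_i$, there are $G_2\times F^\times$-stable filtrations with the following successive quotients, listed from the bottom up.
\begin{itemize}
\item[(i)] For $r_3(\Pm)$: layers of type $(V_2,3)$ and $(V_1,3)$, and then a direct sum of two pieces on which $t$ acts by $1$ and $|t|^3$.
\item[(ii)] For $r_1(\Pm)$: layers of type $(V_2,3)$ and $(V_1,3)$, and then a direct sum of two pieces on which $t$ acts by $|t|$ and $|t|^3$. In the first layer, $Y_0$ is the set of rank $2$ tensors in $V_2\otimes W$ whose support in $W$ is Lagrangian.
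\item[(iii)] For $r_2(\Pm)_{Z',\psi}$: layers of type $(V_3/V_1,5)$, $(V_2,3)$ and $(V_1,3)$, and then a line on which $t$ acts by $|t|^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\delta_{P_i}^{1/2}(\lambda_i(t))$ equals $|t|^3$, $|t|^5$, $|t|^3$ for $i=1,2,3$. Coinvariants for unipotent groups are exact, and for a group acting on functions by characters they are computed by restriction to a closed subset.

\vskip 5pt
(i) By (I), $\Cc(\Omega)_{U_3}$ is the space of functions on the set of $A\in\Omega$ with zero diagonal and off-diagonal entries in $V$. For such a matrix, having rank one means that its entries span a nonzero null subspace. Stratifying by the dimension of this subspace gives the two layers, with $d=6-3$.

\vskip 5pt
(ii) By (II), $\Cc(\Omega')_{U_1}=\Cc(\Omega'\cap(V\otimes W))$. Regard an element $x$ of this intersection as a linear map $W\to V$. Being a highest weight vector, it satisfies $\langle Tx,x\rangle=0$ for all $T\in\mathrm{Lie}(\Spin_{12})$.

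A Lagrangian of $W$ with basis $w_1,w_2$ determines a parabolic subalgebra of $\mathrm{Lie}(\Spin_{12})$, whose nilradical is the space of $2\times2$ Hermitian matrices over $\bbO$. For $T$ in this nilradical, $\langle Tx,x\rangle$ is the trace pairing of $T$ with the matrix $(\overline{x(w_i)}\,x(w_j))_{i,j}$. Hence $x(w)x(w')=0$ whenever $\langle w,w'\rangle=0$, and so
\[ x(w)x(w')=\langle w,w'\rangle v_0\qquad\text{for some }v_0\in\bbO. \]
In particular, the image of $x$ is totally isotropic in $V$, so it has dimension at most $3$. Thus $x$ has a kernel, which forces $v_0=0$. So the image of $x$ is null, and we stratify by its dimension as in (i).

Suppose that $x=x_1\otimes w_1+x_2\otimes w_2$ has image $V_2$. The two weights of $V_2$ add up to the highest root of $G_2$, so a lowest root vector $T\in\mathrm{Lie}(G_2)$ satisfies $(Tx_1,x_2)\ne0$. Then $\langle Tx,x\rangle=0$ gives $\langle w_1,w_2\rangle=0$. The tensors of this shape form a single $G_2\times\Sp_4$-orbit. They do lie in $\Omega'$, since $(x_1,x_2)\in\bbO^2$ is then a pure spinor for the Levi subgroup $\Spin_{10}$.

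\vskip 5pt
(iii) The group $U_2Z'$ is generated by $U_3$ and the matrices $1+u_1E_{13}+u_2E_{23}\in\GL_3$. We first take twisted coinvariants for $U_3$. This kills $(\Pm)_J$, and leaves the functions on the set $\mathcal X$ of $A\in\Omega$ whose real part is $E_{33}$.

A rank one matrix with $A_{33}=1$ is determined by the arbitrary entries $x=A_{31}$ and $y=A_{32}$. Its other entries are $A_{11}=n(x)$, $A_{22}=n(y)$ and $A_{12}=z:=\bar xy$. Hence
\[ \mathcal X=\{(x,y)\in V^2:Fx+Fy\text{ is totally isotropic}\}. \]
By (I), $\lambda_2(t)$ acts by $f(x,y)\mapsto|t|^8f(tx,ty)$, and $(u_1,u_2)$ acts on $\mathcal X$ by
\[ (x,y)\longmapsto(x-u_2z,\ y+u_1z). \]

On the closed subset $z=0$, this last action is trivial, and $Fx+Fy$ is null of dimension $2$, $1$ or $0$. This gives the last three pieces, with $d=8-5$.

On the open subset $z\ne0$, the line $Fz$ is null, and $xz=yz=0$ by the alternative law. So if $Fz=V_1$, then $x,y\in V_3$, and the orbit of $(x,y)$ is its class in $(V_3/V_1)^2$. Integration over $(u_1,u_2)$ identifies the coinvariants with the functions on the space of orbits. Since $z$ is homogeneous of degree $2$ in $(x,y)$, this integration contributes a further factor $|t|^2$ to the action of $\lambda_2(t)$. We obtain a layer with $E=V_3/V_1$ and $d=8+2-5$.
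\end{proof}

\subsection{\bf Proof of Proposition \ref{P:exp}}
We have $r_i(X)=(r_i(\Pm)\otimes\pi^\vee)_{G_2}$. So Lemma \ref{L:filt} induces filtrations on $r_1(X)$, $r_3(X)$ and $r_2(X)_{Z',\psi}$. Their successive quotients are quotients of the spaces $(\mathcal Y\otimes\pi^\vee)_{G_2}$, with $\mathcal Y$ running over the pieces listed there. The number $d-c$ is $0$ for the types $(V_2,3)$ and $(V_3/V_1,5)$, and $\frac12$ for the type $(V_1,3)$.

\vskip 5pt
(i) By Lemma \ref{L:layer}, the exponents of $r_1(X)$, $r_3(X)$ and $r_2(X)_{Z',\psi}$ are all $\ge0$. It remains to consider a constituent of $r_2(X)$ with no $(Z',\psi)$-coinvariants. Such a constituent is trivial on the long root $\SL_2$. If its exponent is $e$, then the coweight $(1,1,1)=2\lambda_3$ has exponent $e-1$ on its Jacquet module along $Z'$. Since the exponents of $r_3(X)$ are $\ge0$, we get $e\ge1$. Hence $X$ is tempered. We have also shown:
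\begin{equation}\label{E:faithful}
\text{the exact functor $(-)_{Z',\psi}$ kills no constituent of $r_2^0(X)$.}
\end{equation}

\vskip 5pt
(ii) If $\pi$ is a discrete series representation, all layers contribute positive exponents. The only remaining piece with exponent $0$ is the one in $r_3(\Pm)$ on which $t$ acts by $1$. Together with (\ref{E:faithful}), this proves the claim.

\vskip 5pt
(iii) All pieces of $r_1(\Pm)$ above the first contribute positive exponents. So $r_1^0(X)$ is a quotient of
\[ \bigl(\Cc(Y_0)\otimes|\det|^{-3/2}r_P(\pi^\vee)\bigr)_{\GL(V_2)}, \]
with $Y_0$ as in Lemma \ref{L:filt}(ii). Now $Y_0$ is a principal $\GL(V_2)$-bundle over the variety of Lagrangians of $W$. So this space is the unnormalized induction, from the Siegel parabolic subgroup of $\Sp_4$, of
\[ g\longmapsto|\det g|^{3/2}\cdot r_P(\pi^\vee)({}^tg^{-1}). \]
The modulus character of that parabolic subgroup is $|\det|^3$. Hence we have the normalized induction of a unitary representation, on which $\lambda_1(t)$ acts through the central characters of the summands of $r_P(\pi^\vee)$. Thus $r_1^0(X)$ is semisimple under $\lambda_1(F^\times)\cdot\Sp_4$. This subgroup has finite index in $L_1$, so $r_1^0(X)$ is semisimple.

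\vskip 5pt
(iv) Since $r_P(\pi^\vee)=0$, the layer of type $(V_2,3)$ contributes nothing. So $r_2^0(X)_{Z',\psi}$ is a quotient of the contribution of the first layer. By Lemma \ref{L:layer}, $\lambda_2(t)$ acts on it by the central character $\chi(t)$ of $r_Q(\pi^\vee)$. The image of $\lambda_2(t)-\chi(t)$ on $r_2^0(X)$ is then an $L_2$-submodule with no $(Z',\psi)$-coinvariants. By (\ref{E:faithful}), it is zero. \qed

\end{document}
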